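\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fH}{\mathfrak{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\title[Concavity without Semiboundedness]
{Concavity of the Spectral Shift Function without Semiboundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kostrykin showed that the integrated spectral shift function is concave under
trace class perturbations, and under certain relative trace class perturbations
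of operators bounded from below. We prove concavity without semiboundedness,
provided that the operators $(1+A_-)^{1/2}$, with $A_-$ the negative part, have
Hilbert--Schmidt differences. This condition is automatic for operators bounded
from below, and no function of smaller growth can replace the square root. In
general concavity holds up to an explicit and sharp correction coming from
$-\infty$. For one-dimensional Dirac operators with an electrostatic potential
$v$ the optimal correction is $(2\pi)^{-1}\int v^2$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

For Hermitian matrices the eigenvalue sum
$\sum_{\lambda_j(A)\le\lambda}(\lambda_j(A)-\lambda)$ is concave in $A$. For
self-adjoint operators on a separable Hilbert space $\fH$ the difference of two
such sums is replaced by the first of the functionals
\begin{equation}\label{g}
\zeta(\lambda;A,A_0)=\int_{-\infty}^\lambda\xi(\lambda';A,A_0)\,d\lambda',
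\qquad g(A)=\int_\R f(\lambda)\xi(\lambda;A,A_0)\,d\lambda .
\end{equation}
Here $\xi$ is the spectral shift function (see \cite{Y}) and $f$ is
nonincreasing. We write $\cJ_p$ for the Schatten ideals and $\|\cdot\|_p$ for
their norms.

Kostrykin \cite[Theorem 1]{K} proved that $g$ is concave on $A_0+\cJ_1$ if $f$
is bounded. Special cases are in \cite{GKS,GMM}. For $A_0$ bounded from below
he also proved concavity on convex sets of form-compact perturbations with
$(A+a)^{-p}-(A_0+a)^{-p}\in\cJ_1$, if $f\ge0$ decays at a prescribed power rate
\cite[Theorem 2]{K}. Concavity is closely tied to the positivity of Koplienko's
spectral shift function \cite{Ko,GPS}. Building on Hein\"avaara's work
\cite{H}, Pradhan and Skripka recently obtained such sign properties in all
orders, for Schatten class perturbations \cite{PS1} and for relative Schatten
class perturbations of semibounded operators \cite{PS2}.

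In these results either the perturbation lies in a Schatten class, or the
spectrum ends on the side from which one integrates. In this note we remove
both restrictions and show how far concavity persists.

Let $\cF$ be the set of real $F\in C^\infty(\R)$ for which $F'$ has compact
support. We call self-adjoint operators $A$ and $A_0$ \emph{comparable} if
$F(A)-F(A_0)\in\cJ_1$ for all $F\in\cF$. There is then a unique
$\xi\in L^1_{\rm loc}(\R)$ with
\[
\tr\bigl(F(A)-F(A_0)\bigr)=\int_\R F'(\lambda)\xi(\lambda;A,A_0)\,d\lambda,
\qquad F\in\cF,
\]
see \eqref{local}. By the invariance principle all pairs considered in \cite{K}
are comparable. So are $A_0$ and $A=A_0+V$ for any self-adjoint $A_0$ and any
symmetric $V$ with $V(A_0-i)^{-1}\in\cJ_1$, because then
$A(1+A^2)^{-1/2}-A_0(1+A_0^2)^{-1/2}\in\cJ_1$ \cite[Theorem 2.2]{GLMST}. We do
not treat pairs whose trace formula fixes $\xi$ only up to an additive
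constant.

Put $x_\pm=\max\{\pm x,0\}$ and $A_\pm[u]=\|A_\pm^{1/2}u\|^2\in[0,\infty]$ for
$u\in\fH$. The form $A[u]=A_+[u]-A_-[u]$ is defined on $\cQ(A)=\dom|A|^{1/2}$.
Throughout, $\alpha_1,\dots,\alpha_m$ are positive numbers with sum $1$. We
write $A\succeq\sum_j\alpha_jA_j$ if
\begin{equation}\label{order}
A_-[u]+\sum_j\alpha_j(A_j)_+[u]\ \le\ A_+[u]+\sum_j\alpha_j(A_j)_-[u]
\quad\text{for all }u\in\fH .
\end{equation}
Suppose that the negative parts have a common form domain, as is the case for
operators bounded from below. Then \eqref{order} just says that
$\cQ(A)\subset\bigcap_j\cQ(A_j)$ and $A[u]\ge\sum_j\alpha_jA_j[u]$ on $\cQ(A)$.
For comparable $A,A_0,\dots,A_m$ we put
\[
\delta(\lambda)=\xi(\lambda;A,A_0)-\sum_j\alpha_j\xi(\lambda;A_j,A_0).
\]
By the chain rule $\delta$ does not depend on $A_0$.

\begin{theorem}\label{T1}
Let $A,A_0,\dots,A_m$ be comparable self-adjoint operators with
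$A\succeq\sum_j\alpha_jA_j$. Assume that
\begin{equation}\label{HS}
(1+(A_j)_-)^{1/2}-(1+(A_0)_-)^{1/2}\in\cJ_2,\qquad j=1,\dots,m.
\end{equation}
Then $\int f\delta\,d\lambda\ge0$ for every nonincreasing $f\ge0$ with
$f\delta\in L^1(\R)$. In particular, for nonincreasing $f\ge0$,
\[
g(A)\ \ge\ \sum_j\alpha_jg(A_j)
\]
whenever these integrals converge absolutely.
\end{theorem}

Condition \eqref{HS} does not involve the positive parts, and it is not imposed
on $A$. The form domains of the operators may differ.

\begin{corollary}\label{C1}
Let $A,A_0,\dots,A_m$ be comparable. The conclusion of Theorem \ref{T1} holds
in each of the following cases.

{\rm(i)} $A\succeq\sum_j\alpha_jA_j$, and $A_0,\dots,A_m$ are bounded from
below.

{\rm(ii)} $A_j=A_0+V_j$ and $A=A_0+\sum_j\alpha_jV_j$, where the $V_j$ are
symmetric and $V_j(1+|A_0|)^{-1/2}\in\cJ_2$. Here $f$ may have any sign.

{\rm(iii)} $m=2$, $A\succeq\alpha_1A_1+\alpha_2A_2$, $A_2\succeq A_1$,
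$\dom A_1=\dom A_2$, and $\xi(\cdot;A_2,A_1)$ is integrable near $-\infty$.
\end{corollary}

Part (i) contains \cite[Theorem 2]{K}, without form-compactness and with no
decay of $f$ beyond convergence of the integrals. Part (ii) contains
\cite[Theorem 1]{K} and applies to all bounded relative trace class
perturbations. Part (iii) covers perturbations of definite sign.

One might expect concavity to hold whenever the integrals exist. This is false,
and the square root in \eqref{HS} is the exact threshold.

\begin{theorem}\label{T2}
Let $\omega\ge0$ be nondecreasing on $[0,\infty)$ with
$\liminf_{x\to\infty}\omega(x)/\sqrt x=0$. There are comparable negative
operators $A_0$, $A_1=A_0+V$, $A_2=A_0-V$, the sums being taken on the common
form domain, such that
\[
|A_0|^{-1/2}V|A_0|^{-1/2}\in\cJ_1,\qquad
\omega((A_j)_-)-\omega((A_0)_-)\in\cJ_2,
\]
and $\xi(\cdot;A_1,A_0)=\xi(\cdot;A_2,A_0)$ is the characteristic function of a
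unit interval. Thus $g(A_0)<\frac12(g(A_1)+g(A_2))$ if $f>0$ on this interval.
Such spectral shift functions also occur with $V|A_0|^{-s}\in\cJ_1$ for all
$s>1/2$.
\end{theorem}

The failure of concavity can be measured. For $R>0$ let
\[
q_R(B,A)=R^2\bigl\|(R+B_-)^{1/2}\bigl[(R+B_-)^{-1}-(R+A_-)^{-1}\bigr]\bigr\|_2^2
\in[0,\infty].
\]

\begin{theorem}\label{T3}
Let $A,A_0,\dots,A_m$ be comparable, $A\succeq\sum_j\alpha_jA_j$, and
\[
\gamma=\liminf_{R\to\infty}\sum_j\alpha_jq_R(A_j,A_0).
\]
Then for every $\lambda\in\R$
\begin{equation}\label{anom}
\limsup_{\lambda'\to-\infty}\int_{\lambda'}^\lambda\delta(t)\,dt\ \ge\ -\gamma .
\end{equation}
If all $A_j\le0$, $A=A_0$ is the form sum $\sum_j\alpha_jA_j$, and
$\delta\in L^1(\R)$, then equality holds for all $\lambda\ge0$.
\end{theorem}

In the last situation $\gamma=0$ is therefore necessary and sufficient for
$\int_{-\infty}^\lambda\delta$ to be nonnegative for all $\lambda$.

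Theorem \ref{T1} will follow from Theorem \ref{T3}, which in turn rests on an
identity. Let $E_A$ be the spectral measure of $A$, let
$E_A(\lambda)=E_A((-\infty,\lambda))$, and put
\[
\eta(\lambda;B,A)=\bigl\||B-\lambda|^{1/2}(E_B(\lambda)-E_A(\lambda))\bigr\|_2^2
\in[0,\infty].
\]
Such expressions are familiar as relative energies of Dirac and Fermi seas
\cite{HLS,FLLS}. For $B-A\in\cJ_1$ this is Koplienko's function, see Lemma
\ref{L:kop}.

\begin{theorem}\label{T4}
Let $A,A_1,\dots,A_m$ be comparable, $\cQ(A)\subset\bigcap_j\cQ(A_j)$, and
$A[u]=\sum_j\alpha_jA_j[u]$ on $\cQ(A)$. Then
$\Delta=\sum_j\alpha_j\eta(\cdot;A_j,A)$ either is infinite a.e., or agrees
a.e.\ with a locally absolutely continuous function whose derivative is
$\delta$.
\end{theorem}

Hence, if $\Delta$ is finite and $\delta$ is integrable near $-\infty$, then
$\int_{-\infty}^\lambda\delta=\Delta(\lambda)-\Delta(-\infty)$. Since
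$\Delta\ge0$, the boundary term is the only obstruction to concavity. It does
occur in a standard model. Let $M>0$, let $\sigma_1,\sigma_3$ be Pauli
matrices, and let
\[
H_v=-i\sigma_3\frac{d}{dx}+M\sigma_1+v(x)\quad\text{in }L^2(\R;\mathbb{C}^2).
\]

\begin{theorem}\label{T5}
Let $v$ range over the real functions in $C_c^\infty(\R)$ with $\int v=0$. Then
$H_v$ is comparable with $H_0$, and the integrated spectral shift function
exists as the Ces\`aro limit
\[
\zeta(\lambda;v)=\lim_{R\to\infty}\frac1R\int_{-R}^0
\int_{\lambda'}^\lambda\xi(t;H_v,H_0)\,dt\,d\lambda' .
\]
For every $\lambda$ the functional
$v\mapsto\zeta(\lambda;v)-\frac1{2\pi}\int v^2\,dx$ is concave. If
$|\lambda|<M$, no smaller constant can replace $\frac1{2\pi}$. In particular
$\zeta(\lambda;\cdot)$ is then not concave.
\end{theorem}

The correction is a counterpart of the anomalous vacuum polarization term in
two-dimensional electrodynamics \cite{S}.

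Theorem \ref{T4} is proved in Section \ref{S2}. Theorems \ref{T1}, \ref{T3} and
Corollary \ref{C1} are proved in Section \ref{S3}, and Theorems \ref{T2},
\ref{T5} in Section \ref{S4}.

\section{Comparable Operators}\label{S2}

A \emph{cutoff for} $[s,t]$ is a function $\varphi\in\cF$ with
$0\le\varphi'\le1$ and $\varphi(x)=x$ on $[s,t]$. If $\supp F'\subset(s,t)$,
then $F\circ\varphi=F$. Krein's trace formula for trace class perturbations
therefore shows that a comparable pair has a spectral shift function, given by
\begin{equation}\label{local}
\xi(\lambda;B,A)=\xi(\lambda;\varphi(B),\varphi(A)),\qquad s<\lambda<t .
\end{equation}

For unbounded functions, $\|p(B)(h(B)-h(A))r(A)\|_2$ means the supremum over
$N$ of the norms obtained by inserting $E_B([-N,N])$ on the left and
$E_A([-N,N])$ on the right. Vectors of bounded energy form cores, so finiteness
has its usual meaning. In particular, $\|h(B)-h(A)\|_2<\infty$ means that
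$h(B)=h(A)+K$ with $K\in\cJ_2$. For bounded $h$,
$\|p(B)(h(B)-h(A))\|_2<\infty$ means that this operator is everywhere defined
and Hilbert--Schmidt.

Let $k(\lambda;a,b)=|b-\lambda|$ if $a<\lambda\le b$ or $b<\lambda\le a$, and
let $k=0$ otherwise. By Taylor's formula,
\begin{equation}\label{taylor}
\int F''(\lambda)k(\lambda;a,b)\,d\lambda=F(b)-F(a)-F'(a)(b-a).
\end{equation}

\begin{lemma}\label{L:mu}
For comparable $A,B$ there is a $\sigma$-finite measure $\mu=\mu_{B,A}$ on
$\{(a,b):a\ne b\}$ such that
\begin{equation}\label{mu}
\|p(B)(h(B)-h(A))r(A)\|_2^2=\iint|p(b)(h(b)-h(a))r(a)|^2\,d\mu
\end{equation}
for locally Lipschitz $h$ and locally bounded Borel $p,r$. Moreover,
\begin{equation}\label{eta}
\eta(\lambda;B,A)=\iint k(\lambda;a,b)\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
We use double operator integrals on $\cJ_2$ \cite{BS}. Let $\cE$ be the
spectral measure on the Hilbert space $\cJ_2$ with
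$\cE(I\times J)K=E_B(J)KE_A(I)$. Let $\varphi$ be a cutoff for $I_N=[-N,N]$.
Then
\[
V_N=E_B(I_N)(B-A)E_A(I_N)=E_B(I_N)(\varphi(B)-\varphi(A))E_A(I_N)\in\cJ_1 .
\]
The measures $\|\cE(\cdot)V_N\|_2^2$ on $I_N^2$ are consistent and define a
measure $\kappa$ on $\R^2$. It does not charge the diagonal, since
$E_B(\{\lambda\})V_NE_A(\{\lambda\})=0$ for all $\lambda$. The
Birman--Solomyak formula for Lipschitz functions gives
\[
E_B(I_N)(h(B)-h(A))E_A(I_N)=\iint\frac{h(b)-h(a)}{b-a}\,d\cE(a,b)V_N .
\]
Thus \eqref{mu} holds with $d\mu=(b-a)^{-2}d\kappa$. Next,
\[
\eta(\lambda;B,A)=\|(B-\lambda)_+^{1/2}E_A(\lambda)\|_2^2
+\|(B-\lambda)_-^{1/2}(1-E_A(\lambda))\|_2^2 .
\]
After restriction to $|b-\lambda|>\varepsilon$ each term has the form
\eqref{mu}, with $h=1$ on the support of $p$ and $h=0$ on that of $r$. Letting
$\varepsilon\downarrow0$ we obtain \eqref{eta}.
\end{proof}

The right side of the next formula is the standard expression for Koplienko's
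function \cite[Theorem 2.4]{GPS}.

\begin{lemma}\label{L:kop}
If $S,T$ are self-adjoint and $T=S+V$ with $V\in\cJ_1$, then
\[
\eta(\lambda;T,S)=\tr(E_S(\lambda)V)-\zeta(\lambda;T,S)
\quad\text{for a.e. }\lambda .
\]
\end{lemma}

\begin{proof}
Here $\kappa=\|\cE(\cdot)V\|_2^2$ is finite, so $\eta\in L^1(\R)$. Let
$F(x)=(x-z)^{-1}$ with $z\notin\R$. By the resolvent identity, \eqref{taylor}
and \eqref{eta},
\begin{align*}
\tr\bigl(F(T)-F(S)-F'(S)V\bigr)&=\tr\bigl(V(T-z)^{-1}V(S-z)^{-2}\bigr)\\
&=\iint\frac{d\kappa}{(b-z)(a-z)^2}=\int F''\eta\,d\lambda .
\end{align*}
By Krein's formula and integration by parts the left side equals
$\int F''\tilde\eta\,d\lambda$, where
$\tilde\eta(\lambda)=\tr(E_S(\lambda)V)-\zeta(\lambda;T,S)$. Stieltjes
inversion shows that $\eta-\tilde\eta$ is affine. It vanishes, because $\eta$
is integrable and $\tilde\eta\to0$ at $-\infty$.
\end{proof}

We prove Theorem \ref{T4} in a slightly more general form, which is needed for
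Dirac operators.

\begin{proposition}\label{P:id}
Let $A,A_1,\dots,A_m$ be comparable. Suppose that for every bounded interval
$I$ we have $\ran E_A(I)\subset\bigcap_j\cQ(A_j)$, and that on $\ran E_A(I)$
the form $A-\sum_j\alpha_jA_j$ is given by a trace class operator $U_I$ with
$\tr U_I=0$. Then the conclusion of Theorem \ref{T4} holds.
\end{proposition}

\begin{proof}
Let $\varphi$ be a cutoff for $[-N,N]$ and put
\[
\rho(x)=x-\varphi(x),\quad S=\varphi(A),\quad T_j=\varphi(A_j),\quad
W=\sum_j\alpha_jT_j-S\in\cJ_1 .
\]
Define additive set functions with values in $[0,\infty]$ by
\[
m_\pm(I)=\sum_j\alpha_j\|\rho_\pm(A_j)^{1/2}E_A(I)\|_2^2 .
\]
For $|\lambda|<N$ we have $E_S(\lambda)=E_A(\lambda)$,
$E_{T_j}(\lambda)=E_{A_j}(\lambda)$, and
$|x-\lambda|=|\varphi(x)-\lambda|+\rho_+(x)+\rho_-(x)$. Since $\rho_\pm(x)=0$
for $\pm x\le N$, it follows that
\[
\Delta(\lambda)=\sum_j\alpha_j\eta(\lambda;T_j,S)+\theta(\lambda),\qquad
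\theta(\lambda)=m_+((-\infty,\lambda))+m_-([\lambda,\infty)).
\]
Let $-N<\lambda_1<\lambda_2<N$ and $I=[\lambda_1,\lambda_2)$. On $\ran E_A(I)$
we have $A=S$, so the form $\sum_j\alpha_j\rho(A_j)$ equals $-W-U_I$ there.
Summing over an orthonormal basis of this subspace gives
\[
m_+(I)=m_-(I)-\tr(E_A(I)W),
\]
where both sides may be infinite. Hence $\theta(\lambda)+\tr(E_A(\lambda)W)$
equals a constant $C_N\in(-\infty,\infty]$ on $(-N,N)$. By Lemma \ref{L:kop},
\[
\Delta(\lambda)=C_N-\sum_j\alpha_j\zeta(\lambda;T_j,S)
\quad\text{for a.e. }\lambda\in(-N,N).
\]
Thus the $C_N$ are all finite or all infinite. If they are finite, then by
\eqref{local} the right side has derivative
$-\sum_j\alpha_j\xi(\lambda;A_j,A)=\delta(\lambda)$.
\end{proof}

From now on a finite $\Delta$ is identified with its continuous version.

\section{Operators Unbounded from Below}\label{S3}

To prove Theorem \ref{T3} we truncate the $A_j$ from above and form the mean
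$B$ of the truncations. The first lemma compares $A$ with $B$. The second
controls the boundary term for $B$.

\begin{lemma}\label{L:mon}
Let $A\succeq B$, and let $\varphi$ be a cutoff for $[s,t]$ with
$\varphi(A)-\varphi(B)\in\cJ_1$. Then $\xi(\cdot;\varphi(A),\varphi(B))\ge0$
a.e.\ on $(s,t)$.
\end{lemma}

\begin{proof}
Put $S=\varphi(A)$, $T=\varphi(B)$, $V=S-T$, $P_+=E_A((t,\infty))$ and
$P_-=E_B((-\infty,s))$. If $P_+u=P_-u=0$, then $A_+[u]$ and $B_-[u]$ are
finite, so $u\in\cQ(A)\cap\cQ(B)$ by \eqref{order}. Since $\varphi(x)\ge x$ for
$x\le t$ and $\varphi(x)\le x$ for $x\ge s$,
\begin{equation}\label{sub}
\langle Su,u\rangle\ge A[u]\ge B[u]\ge\langle Tu,u\rangle,
\qquad u\in\ker P_+\cap\ker P_- .
\end{equation}
Take finite rank projections $\Pi_n\uparrow1$, and put
$K_n^\pm=nP_\pm\Pi_nP_\pm$ and $W_n=V+K_n^++K_n^-$. Let $\Gamma_n$ be the
negative spectral projection of $W_n$. Then
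\begin{equation}\label{Wn}
0\le\tr(W_n)_-=-\tr(\Gamma_nV)-\tr(\Gamma_nK_n^+)-\tr(\Gamma_nK_n^-).
\end{equation}
Hence $\tr(\Gamma_nP_\pm\Pi_lP_\pm)\le\|V\|_1/n$ for $n\ge l$. Along a
subsequence $\Gamma_n$ converges weakly to some $\Gamma\ge0$, and the last
bound gives $\Gamma P_\pm=0$. By \eqref{sub}, $\tr(\Gamma V)\ge0$. Now
\eqref{Wn} shows that $\tr(W_n)_-\to0$ along this subsequence.

The perturbation $K_n^+$ acts in a reducing subspace where $S\ge t$, and
$K_n^-$ acts in one where $T\le s$. Therefore
$\xi(\cdot;S,T)=\xi(\cdot;S+K_n^+,T-K_n^-)$ on $(s,t)$. The negative part of
the last function has integral at most $\tr(W_n)_-$, which proves the lemma.
\end{proof}

Put $w_R(\lambda)=2R^2(R-\lambda)^{-3}$. By \eqref{taylor},
\begin{equation}\label{wR}
\int w_R(\lambda)k(\lambda;a,b)\,d\lambda=\frac{R^2(b-a)^2}{(R-b)(R-a)^2},
\qquad a,b<R .
\end{equation}
For $\lambda<0$ we have $k(\lambda;-a_-,-b_-)\le k(\lambda;a,b)$. Thus for
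comparable $A,B$
\begin{equation}\label{qR}
q_R(B,A)=\iint\frac{R^2(b_--a_-)^2}{(R+b_-)(R+a_-)^2}\,d\mu
\ \le\ \int_{-\infty}^0w_R(\lambda)\eta(\lambda;B,A)\,d\lambda,
\end{equation}
with equality if $A,B\le0$. Note also that
\begin{equation}\label{escape}
\int_{-\infty}^\lambda w_R(t)\,dt=\frac{R^2}{(R-\lambda)^2}\to1
\quad(R\to\infty)\quad\text{for each fixed }\lambda .
\end{equation}

\begin{lemma}\label{L:mean}
Let $B_0,\dots,B_m\le R-1$ be comparable, and put $G_j=(R-B_j)^{-1}$. Assume
that $K_j=(R-B_j)^{1/2}(G_j-G_0)\in\cJ_2$ for $j=1,\dots,m$. Then the form sum
$B=\sum_j\alpha_jB_j$ is densely defined and comparable with $B_0$, and
\begin{equation}\label{min}
\sum_j\alpha_j\int_{-\infty}^{R-1}w_R(\lambda)\eta(\lambda;B_j,B)\,d\lambda
\ \le\ R^2\sum_j\alpha_j\|K_j\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
The assumption implies $\ran G_0\subset\bigcap_j\cQ(B_j)$, so the closed form
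$\sum_j\alpha_jB_j$ is densely defined. Put $G=(R-B)^{-1}$ and
$D=\sum_j\alpha_jG_j-G$. As in the usual proof of operator convexity of the
inverse, expanding the squares gives
\[
\sum_j\alpha_j(R-B_j)[G_ju-w]=\langle Du,u\rangle+(R-B)[Gu-w],
\qquad u\in\fH,\ w\in\cQ(B).
\]
Take first $w=Gu$ and then $w=G_0u$. With $L_j=(R-B_j)^{1/2}(G_j-G)$ we get
\[
\sum_j\alpha_jL_j^*L_j=D\le\sum_j\alpha_jK_j^*K_j .
\]
In particular $D\in\cJ_1$ and $G_j-G\in\cJ_2$. Applying Duhamel's formula twice
and adding up the first order terms, we find
\[
\Bigl\|\sum_j\alpha_je^{itG_j}-e^{itG}\Bigr\|_1
\le|t|\,\|D\|_1+\frac{t^2}2\sum_j\alpha_j\|G_j-G\|_2^2 .
\]
Hence $\sum_j\alpha_j\Phi(G_j)-\Phi(G)\in\cJ_1$ for $\Phi\in C_c^\infty(\R)$.
For $F\in\cF$ the function $F(R-1/x)$ on $(0,1]$ is constant near $0$ and
extends to such a $\Phi$. Thus $\sum_j\alpha_jF(B_j)-F(B)\in\cJ_1$, and $B$ is
comparable with $B_0$. By Lemma \ref{L:mu} and \eqref{wR} the left side of
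\eqref{min} equals $R^2\sum_j\alpha_j\|L_j\|_2^2$, and \eqref{min} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
To prove \eqref{anom} we may assume $\gamma<\infty$. Fix $c>|\lambda|+1$.
Choose a smooth $\tau$ with $0\le\tau'\le1$ such that $\tau(x)=x$ for $x\le c$
and $\tau$ is constant for $x\ge c+1$. The operators $B_j=\tau(A_j)$,
$j=0,\dots,m$, are comparable, and $\xi(\cdot;B_j,B_0)=\xi(\cdot;A_j,A_0)$ on
$(-\infty,c)$.

The function $\beta(x)=\tau(x)+x_-$ satisfies $0\le\beta\le c+1$. Its
increments are dominated by those of a cutoff for $[0,c+1]$, so
$\beta(A_j)-\beta(A_0)\in\cJ_2$ by \eqref{mu}. Let $R>c+2$ and let $K_j$ be as
in Lemma \ref{L:mean}. Since $R-\tau(x)\ge(1-\frac{c+1}R)(R+x_-)$, formula
\eqref{mu} and Minkowski's inequality give
\[
R\|K_j\|_2\le\Bigl(1-\frac{c+1}R\Bigr)^{-3/2}
\Bigl(q_R(A_j,A_0)^{1/2}+R^{-1/2}\|\beta(A_j)-\beta(A_0)\|_2\Bigr).
\]
Thus Lemma \ref{L:mean} applies along a sequence $R\to\infty$ on which the
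right side of \eqref{min} has upper limit at most $\gamma$.

The operator $B=\sum_j\alpha_jB_j$ does not depend on $R$. Put
\[
\Delta_B=\sum_j\alpha_j\eta(\cdot;B_j,B),\qquad
\delta_B=\xi(\cdot;B,B_0)-\sum_j\alpha_j\xi(\cdot;B_j,B_0).
\]
By \eqref{min} and Theorem \ref{T4}, $\Delta_B$ is finite and
$\Delta_B'=\delta_B$. By \eqref{min} and \eqref{escape},
\begin{equation}\label{bdry}
\liminf_{\lambda'\to-\infty}\Delta_B(\lambda')\le\gamma .
\end{equation}

Next we check that $A\succeq B$. If $A_+[u]+B_-[u]<\infty$, then
$u\in\cQ(B)=\bigcap_j\cQ((A_j)_-)$. So all terms in \eqref{order} are finite,
and $A[u]\ge\sum_j\alpha_jA_j[u]\ge B[u]$ because $x\ge\tau(x)$.

Let $\varphi$ be a cutoff for $[-N,c-1]$ with
$\supp\varphi'\subset(-\infty,c)$. Then $\varphi(A_0)=\varphi(B_0)$, and hence
$\varphi(A)-\varphi(B)\in\cJ_1$. Lemma \ref{L:mon}, \eqref{local} and the chain
rule give $\xi(\cdot;A,A_0)\ge\xi(\cdot;B,B_0)$ on $(-N,c-1)$. As $N$ is
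arbitrary, $\delta\ge\delta_B$ on $(-\infty,c-1)$. For $\lambda'<\lambda$ we
conclude that
\[
\int_{\lambda'}^\lambda\delta\,dt\ \ge\ \Delta_B(\lambda)-\Delta_B(\lambda')
\ \ge\ -\Delta_B(\lambda').
\]
Together with \eqref{bdry} this proves \eqref{anom}.

Under the additional assumptions of the theorem, $\Delta$ and $\delta$ vanish
on $(0,\infty)$. Theorem \ref{T4} gives
$\Delta(\lambda)=-\int_\lambda^\infty\delta$. By \eqref{qR} and \eqref{escape},
\[
\sum_j\alpha_jq_R(A_j,A)=\int_{-\infty}^0w_R\Delta\,d\lambda
\ \longrightarrow\ -\int_\R\delta\,d\lambda,
\]
which is the asserted equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\psi(x)=(1+x_-)^{1/2}$. We have
\[
(b_--a_-)^2\le2(2+a_-+b_-)(\psi(b)-\psi(a))^2 .
\]
So for $R\ge1$ the first integrand in \eqref{qR} is at most
$4(\psi(b)-\psi(a))^2$, which is $\mu_{A_j,A_0}$-integrable by \eqref{HS}. The
integrand tends to zero pointwise as $R\to\infty$. Hence $\gamma=0$.

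For $s>0$ the set $\{f>s\}$ is empty, a left half-line, or $\R$, and $\delta$
is integrable on it. Theorem \ref{T3} gives $\int_{\{f>s\}}\delta\ge0$.
Integration over $s>0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
(i) On a half-line $[-N,\infty)$ containing the spectra, the increments of
$\psi$ are dominated by those of a cutoff for $[-N,0]$. Thus \eqref{HS} follows
from \eqref{mu}.

(ii) We claim that $|\psi(b)-\psi(a)|\le|b-a|(1+|a|)^{-1/2}$. Indeed, the left
side equals $|b_--a_-|/(\psi(a)+\psi(b))$, which settles the case $a\le0$. For
$b<0<a$ use in addition that $x(1+x)^{-1/2}$ increases on $[0,\infty)$. By
\eqref{mu},
\[
\|\psi(\pm A_j)-\psi(\pm A_0)\|_2\le\|V_j(1+|A_0|)^{-1/2}\|_2,
\]
and likewise for $A$. So the negative parts have a common form domain, and so
do the positive parts. Consequently $\pm A\succeq\sum_j\alpha_j(\pm A_j)$.
Theorem \ref{T1} gives $\int f_+\delta\ge0$. Changing the sign of all operators
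replaces $\delta(\lambda)$ by $-\delta(-\lambda)$, so the same theorem with the
weight $f_-(-\lambda)$ gives $\int f_-\delta\le0$.

(iii) We may take $A_0=A_2$, and it suffices to show that $\gamma=0$. Let
$V\ge0$ be the Friedrichs extension of $A_2-A_1$, and let
$W_i=VE_V([0,i])$. With $\Pi_l$ as above, choose among the finite rank
operators $W_i^{1/2}\Pi_lW_i^{1/2}$ a sequence $V_n$ such that $V_nu\to Vu$ for
all $u$ in a countable set spanning a core of $A_1$. Then $C_n=A_2-V_n$ tends
to $A_1$ in the strong resolvent sense.

We have $0\le V_n[u]\le A_2[u]-A_1[u]$ on the common domain, and by continuity
on $\cQ(A_1)=\cQ(A_2)$. Also $\cQ((C_n)_+)=\cQ((A_2)_+)$, as in (ii). Hence
$A_2\succeq A_1$ implies $C_n\succeq A_1$. By Lemmas \ref{L:kop} and
\ref{L:mon},
\[
\eta(\lambda;C_n,A_2)\le\zeta(\lambda;A_2,C_n)\le\zeta(\lambda;A_2,A_1)
\quad\text{a.e.}
\]
If $\lambda$ is not an eigenvalue of $A_1$, then for each $N$ the operators
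\[
\min\{|C_n-\lambda|,N\}^{1/2}(E_{C_n}(\lambda)-E_{A_2}(\lambda))
\]
converge strongly to the same expression with $A_1$ in place of $C_n$. Fatou's
lemma gives $\eta(\lambda;A_1,A_2)\le\zeta(\lambda;A_2,A_1)$ a.e. The right
side tends to zero at $-\infty$, so $q_R(A_1,A_2)\to0$ by \eqref{qR} and
\eqref{escape}.
\end{proof}

\section{Failure of Concavity}\label{S4}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $r_1\ge4$ and $r_{n+1}\ge4r_n$. On $\bigoplus_{n\ge1}\mathbb{C}^2$ put
\[
A_0=\bigoplus_n\begin{pmatrix}-r_n&0\\0&1-r_{n+1}\end{pmatrix},\qquad
V=\bigoplus_n\sqrt{r_{n+1}-r_n}\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
and define $A_{1,2}=A_0\pm V$ blockwise. The $n$th block of
$|A_0|^{-1/2}V|A_0|^{-1/2}$ has norm at most $r_n^{-1/2}\le2^{-n}$. Hence this
operator is trace class, the form domains coincide, and
$A_j^{-1}-A_0^{-1}\in\cJ_1$. In particular the operators are comparable.

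The $n$th block of $A_j$ has the eigenvalues $1-r_n$ and $-r_{n+1}$. So the
shifts in neighbouring blocks cancel: $A_j$ and $A_0$ have the same
eigenvalues, except that $-r_1$ has moved to $1-r_1$. Testing the trace formula
with $F\in\cF$ vanishing near $-\infty$ we get
$\xi(\cdot;A_j,A_0)=\chi_{(-r_1,1-r_1)}$. For $r_n=4^n$ we have
$V|A_0|^{-s}\in\cJ_1$ for all $s>1/2$.

It remains to adapt $r_n$ to $\omega$. Put $d_n=\omega(r_n)-\omega(r_n-1)$. The
eigenbases of the $n$th blocks of $A_j$ and $A_0$ differ by a rotation whose
squared sine is $(r_{n+1}-r_n+1)^{-1}$. Therefore
\[
\|\omega(|A_j|)-\omega(|A_0|)\|_2^2\le\sum_n\Bigl(d_n^2+d_{n+1}^2
+\frac{2\omega(r_{n+1})^2}{r_{n+1}-r_n+1}\Bigr).
\]
There are arbitrarily large $x$ with $\omega(x)\le2^{-n}\sqrt x$. By
monotonicity, $\omega$ increases by at most
$\omega(x)/\lfloor x/2\rfloor\le2^{-n}$ on some unit interval
$[r_n-1,r_n]\subset[x/2,x]$. Thus the $r_n$ can be chosen inductively with
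$d_n\le2^{-n}$ and $\omega(r_n)^2\le2\cdot4^{-n}r_n$. The series then
converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $u,v\in C_c^\infty(\R)$ be real, $A=H_u$ and $B=H_{u+v}$. If $w$ is a
bounded matrix function of compact support, the Fourier transform shows that
\[
\|w(H_0-\lambda-i)^{-1}\|_2^2\le C\|w\|_{L^2}^2\sum_\pm
\int\frac{dp}{(\lambda\pm\sqrt{p^2+M^2})^2+1}
\]
is bounded uniformly in $\lambda\in\R$. By the resolvent identity the same
holds for $A$ and $B$. Hence $(B-i)^{-1}-(A-i)^{-1}\in\cJ_1$ and
\begin{equation}\label{unif}
\sup_\lambda\bigl(\|wE_A([\lambda,\lambda+1])\|_2
+\|wE_B([\lambda,\lambda+1])\|_2\bigr)<\infty .
\end{equation}
This applies in particular to $w=v$ and to
$w=\tilde v:=Bv-vA=v^2-i\sigma_3v'$.

\emph{Comparability.} Let $F\in\cF$ and $\supp F'\subset(-N,N)$ with $N\ge1$.
Split $F(B)-F(A)$ into nine blocks, using the spectral projections for
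$(-\infty,-N)$, $[-N,N]$ and $(N,\infty)$, those of $B$ on the left and those
of $A$ on the right. On each of the half-lines $[-N,\infty)$ and $(-\infty,N]$
the function $F$ is a constant plus a function in $C_c^\infty(\R)$. As the
resolvent difference is trace class, so are seven of the blocks. The other two
are multiples of $J=E_B((N,\infty))E_A((-\infty,-N))$ and of the adjoint of its
analogue with $A$ and $B$ interchanged. For $J(t)=e^{-tB}Je^{tA}$ we have
\[
J''(t)=e^{-tB}E_B((N,\infty))\,\tilde v\,E_A((-\infty,-N))e^{tA}.
\]
Writing $\tilde v=\chi_{\supp v}\tilde v$ and applying \eqref{unif} to both
factors, we obtain $\|J''(t)\|_1\le C\sum_{n\ge1}e^{-2tn}$. Thus
$J=\int_0^\infty tJ''(t)\,dt\in\cJ_1$, and $A,B$ are comparable.

\emph{The boundary term.} Let $\kappa=(b-a)^2\mu_{B,A}$. On bounded rectangles
$\kappa=\|\cE(\cdot)v\|_2^2$ and $(b-a)^2\kappa=\|\cE(\cdot)\tilde v\|_2^2$. By
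\eqref{unif} the integral of $1+(b-a)^2$ against $\kappa$ over the strip
$a\in[\lambda,\lambda+1]$ is bounded uniformly in $\lambda$. Summing over
strips gives
\begin{equation}\label{cross}
\sup_\lambda\ \kappa\{(a,b):\text{the segment from $a$ to $b$ meets }
[\lambda,\lambda+1]\}<\infty .
\end{equation}
The quantity $(b-a)^{-2}\int_{-R}^0k(\lambda;a,b)\,d\lambda$ lies in
$[0,\frac12]$. It equals $\frac12\chi_{[-R,0]}(a)$ unless the segment contains
$-R$ or $0$. Hence
\[
\int_{-R}^0\eta(\lambda;B,A)\,d\lambda=\tfrac12\|vE_A([-R,0])\|_2^2+O(1).
\]
Let $h$ be continuous, equal to $1$ on $[-R,0]$, zero outside $[-R-1,1]$, and
linear on the two remaining intervals. By \eqref{mu} and \eqref{cross} for the
pair $A,H_0$ we have $\|h(A)-h(H_0)\|_2=O(1)$. With \eqref{unif} this yields
\[
\|vE_A([-R,0])\|_2=\|vE_{H_0}([-R,0])\|_2+O(1).
\]
Since $\|vE_{H_0}([-R,0])\|_2^2=\pi^{-1}\sqrt{R^2-M^2}\,\|v\|_{L^2}^2$, we
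arrive at
\begin{equation}\label{ces}
\lim_{R\to\infty}\frac1R\int_{-R}^0\eta(\lambda;H_{u+v},H_u)\,d\lambda
=\frac1{2\pi}\|v\|_{L^2}^2 .
\end{equation}

\emph{Concavity.} For bounded $I$ the operator $E_{H_0}(I)vE_{H_0}(I)$ is trace
class, and its trace is a multiple of $\int v=0$. Proposition \ref{P:id} with
$m=1$ shows that $\eta(\cdot;H_v,H_0)$ has a locally absolutely continuous
version $\eta_v$ with $\eta_v'=-\xi(\cdot;H_v,H_0)$. By \eqref{ces} the
Ces\`aro limit exists and
\begin{equation}\label{zv}
\zeta(\lambda;v)=\frac1{2\pi}\|v\|_{L^2}^2-\eta_v(\lambda).
\end{equation}
For $v=\sum_j\alpha_jv_j$, Theorem \ref{T4} and \eqref{ces} give
\[
\zeta(\lambda;v)-\sum_j\alpha_j\zeta(\lambda;v_j)
=\Delta(\lambda)-\frac1{2\pi}\sum_j\alpha_j\|v_j-v\|_{L^2}^2 .
\]
Here $\Delta\ge0$, and the last sum equals
$\sum_j\alpha_j\|v_j\|_{L^2}^2-\|v\|_{L^2}^2$. This is the asserted concavity.

\emph{Optimality.} Let $|\lambda|+\|v\|_\infty<M$, $A=H_0$ and $B=H_v$. If
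$\lambda'$ is close to $\lambda$ and lies between spectral points $a$ of $A$
and $b$ of $B$, then $ab<0$. Therefore
$k(\lambda';a,b)\le|b-a|\le|a|^{-3}(b-a)^4$, and
\[
\eta_v(\lambda)\le\|\tilde v\,|H_0|^{-3/2}\|_2^2
\le C_M\bigl(\|v'\|_{L^2}^2+\|v^2\|_{L^2}^2\bigr).
\]
Fix an admissible $v_0\ne0$ and take
$v(x)=\pm\varepsilon v_0(\varepsilon x)$. The right side is then
$O(\varepsilon^2)\|v\|_{L^2}^2$. Let $c<\frac1{2\pi}$. By \eqref{zv}, for small
$\varepsilon$ the functional $\zeta(\lambda;v)-c\|v\|_{L^2}^2$ is positive for
both signs. It vanishes at $v=0$, so it is not concave.
\end{proof}

\end{document}
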